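\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Bu}{{\boldsymbol{u}}}
\newcommand{\Bv}{{\boldsymbol{v}}}
\newcommand{\Ba}{{\boldsymbol{a}}}
\newcommand{\Bb}{{\boldsymbol{b}}}
\newcommand{\Be}{{\boldsymbol{e}}}
\newcommand{\Bf}{{\boldsymbol{f}}}
\newcommand{\Bg}{{\boldsymbol{g}}}
\newcommand{\BF}{{\boldsymbol{F}}}
\newcommand{\BG}{{\boldsymbol{G}}}
\newcommand{\BH}{{\boldsymbol{H}}}
\newcommand{\BU}{{\boldsymbol{U}}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\inte}{\int_{-1}^1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}

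\begin{document}

\title[Uniform structural stability of Poiseuille flows]
{A short proof of the uniform structural stability of Poiseuille flows in two-dimensional strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorems of Sha, Wang and Xie on the uniform structural stability and conditional uniqueness of Poiseuille flows in a periodic strip. The proof yields more: the inverse of the linearized steady Navier-Stokes operator is bounded from $L^2$ to $H^2$ by an absolute constant, for every flux and every period. The vorticity equation is tested with two functions. The first is McLeod's quotient of the stream function by the Poiseuille profile, which controls the vorticity on the walls. The second is the vorticity minus a piecewise linear extension of its wall values. No Airy function, auxiliary slip problem, parity decomposition or division into frequency regimes is needed.
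\end{abstract}

\keywords{Poiseuille flows, steady Navier-Stokes system, Orr-Sommerfeld equation, uniform structural stability, uniqueness.}
\subjclass[2020]{35Q30, 76D05, 76D03, 76E05}

\maketitle

\section{Introduction and Main Results}

The existence theory for the steady Navier-Stokes system
\begin{equation}\label{NS}
-\Delta\Bu+\Bu\cdot\nabla\Bu+\nabla p=\BF,\qquad \dv\Bu=0,
\end{equation}
goes back to Leray \cite{Leray}. Here $\Bu=(u_1,u_2)$ is the velocity, $p$ is the pressure and $\BF$ is the external force. Much less is known about uniqueness when the data are large. A basic example is the flow between two parallel walls with the no-slip condition and a prescribed flux $\Phi\ge0$,
\begin{equation}\label{BC}
\Bu=0\ \text{ on } y=\pm1,\qquad \inte u_1(x,y)\,dy=\Phi .
\end{equation}
For $\BF=0$, one solution is the Poiseuille flow
\begin{equation}\label{Poiseuille}
\BU=\tfrac34\Phi\,w(y)\,\Be_1,\qquad w(y)=1-y^2 .
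\end{equation}

Leray's problem asks for a steady flow in a distorted channel which approaches Poiseuille flows in the outlets. Amick \cite{Amick} solved it for small flux. Ladyzhenskaya and Solonnikov \cite{LS} constructed solutions for every flux, but identified their far field only for small flux; see also \cite{Galdi}. This leads to the question whether $\BU$ is an isolated solution when $\Phi$ is large, and how large a force it can withstand.

We work in the periodic strip $\Omega=\mathbb T_{2L\pi}\times[-1,1]$. Velocities and pressure gradients are periodic in $x$, while the pressure itself need not be. The perturbation $\Bv=\Bu-\BU$ satisfies
\begin{equation}\label{linear}
\left\{\begin{aligned}
&-\Delta\Bv+\BU\cdot\nabla\Bv+\Bv\cdot\nabla\BU+\nabla P=\BF,\qquad \dv\Bv=0\quad\text{in }\Omega,\\
&\Bv=0\ \text{ on }\partial\Omega,\qquad \inte v_1(x,y)\,dy=0,
\end{aligned}\right.
\end{equation}
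with $\BF$ replaced by $\BF-\Bv\cdot\nabla\Bv$. We call \eqref{linear} the linearized problem.

In the infinite strip, Rabier proved that the linearized operator is invertible for symmetric flows with any flux \cite{Rabier1}, and for general flows under a restriction on the flux \cite{Rabier2}. Sha, Wang and Xie obtained estimates which are uniform in the flux, first for small periods \cite{SWX1} and then for every period provided $\Phi\ge\tilde C(1+L)^{63}$ \cite{SWX2}. The main theorem of \cite{SWX2} bounds the $H^{5/3}$ norm of the solution of \eqref{linear} by $C\|\BF\|_{L^2}$ and its $H^2$ norm by $C\Phi^{1/4}\|\BF\|_{L^2}$. Its proof separates three ranges of frequencies, and also even and odd stream functions. In the middle range it assembles the solution from a solution with slip boundary conditions, Airy boundary layers, irrotational flows and remainders, in the manner of \cite{GHM,WX}. For resolvent estimates of the Orr-Sommerfeld operator at high Reynolds number, see also \cite{AH,CLSZ}.

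More recently, Galdi, Gazzola, Korobkov, Ren and Sperone \cite{GGKRS} proved invertibility in the infinite strip for every flux. They use an idea of McLeod \cite[Chapter 10]{HM}, which is to test the equation with the stream function divided by the profile. Their constants depend on the flux, and their $H^2$ bound comes from treating the convective terms as a force in the Stokes system. Thus their result does not contain the uniform estimates of \cite{SWX2}, of which we know no other proof.

The purpose of this paper is to prove these uniform estimates, in a stronger form, by a few integrations by parts. Throughout, $C$ denotes an absolute constant, independent in particular of $\Phi$ and $L$. We write $\Bv_0$ for the mean of $\Bv$ in $x$, and set
\[
\Q\Bv=\Bv-\Bv_0,\qquad K=1+\frac{\Phi}{L},\qquad m=\min\{1,L^{\frac12}\}.
\]
Our main result concerns the linearized problem.

\begin{theorem}\label{thm1}
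Let $L>0$, $\Phi\ge0$ and $\BF\in L^2(\Omega)$. The problem \eqref{linear} has a unique solution $\Bv\in H^2(\Omega)$, and
\begin{equation}\label{H2}
\|\Bv\|_{H^2(\Omega)}\le C\|\BF\|_{L^2(\Omega)} .
\end{equation}
Moreover,
\begin{equation}\label{gain}
K^{\frac13}\|\Q\Bv\|_{L^2(\Omega)}+K^{\frac23}\|v_2\|_{L^2(\Omega)}\le C\|\BF\|_{L^2(\Omega)} .
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm1} contains \cite[Theorem 1.1]{SWX2}. It removes both the lower bound on the flux and the factor $\Phi^{1/4}$.
\end{remark}

The nonlinear theory follows from Theorem \ref{thm1} and one bilinear inequality. Solutions are understood to lie in $H^2(\Omega)$. This is no restriction, since weak solutions in $H^1(\Omega)$ with $\BF\in L^2(\Omega)$ have this regularity \cite{Galdi}.

\begin{theorem}\label{thm2}
There is an absolute constant $c_0>0$ with the following property. If $L>0$, $\Phi\ge0$ and $\|\BF\|_{L^2(\Omega)}\le c_0mK^{1/3}$, then \eqref{NS}-\eqref{BC} has a solution $\Bu$ such that
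\begin{equation}\label{nonlinearest}
\|\Bu-\BU\|_{H^2(\Omega)}+K^{\frac23}\|u_2\|_{L^2(\Omega)}\le C\|\BF\|_{L^2(\Omega)} .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm3}
There is an absolute constant $c_1\in(0,c_0]$ with the following property. If $L>0$, $\Phi\ge0$ and $\|\BF\|_{L^2(\Omega)}\le c_1mK^{1/4}$, then every solution of \eqref{NS}-\eqref{BC} with
\begin{equation}\label{class}
\|\nabla u_2\|_{L^2(\Omega)}\le c_1mK^{\frac1{24}}
\end{equation}
is the solution constructed in Theorem \ref{thm2}. In particular, it equals $\BU$ if $\BF=0$.
\end{theorem}

As a special case we recover Theorems 1.1--1.3 of \cite{SWX2} as they are stated there. The space $H^{5/3}(\Omega)$ is normed by interpolation between $H^1(\Omega)$ and $H^2(\Omega)$.

\begin{corollary}\label{cor}
There are absolute constants $C$ and $\tilde C$ such that the following holds whenever $\Phi\ge\tilde C(1+L)^{63}$.
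\begin{enumerate}
\item For $\BF\in L^2(\Omega)$, the problem \eqref{linear} has a unique solution $\Bv\in H^2(\Omega)$, and
\begin{equation}\label{old}
\|\Bv\|_{H^{\frac53}(\Omega)}\le C\|\BF\|_{L^2(\Omega)},\qquad \|\Bv\|_{H^2(\Omega)}\le C\Phi^{\frac14}\|\BF\|_{L^2(\Omega)} .
\end{equation}
\item If $\|\BF\|_{L^2(\Omega)}\le\min\{1,\sqrt{L/2}\}\,\Phi^{1/32}$, then \eqref{NS}-\eqref{BC} has exactly one solution such that $\Bv=\Bu-\BU$ satisfies \eqref{old} and $\|u_2\|_{L^2(\Omega)}\le m\Phi^{-5/12}$.
\item If $\BF=0$, then $\BU$ is the only solution with $\|u_2\|_{H^1(\Omega)}\le\min\{1,\sqrt{L/2}\}\,\Phi^{1/90}$.
\end{enumerate}
\end{corollary}

\begin{remark}[Method and credits]
Testing the vorticity equation with the vorticity makes the convective terms drop out of the real part. This property of Poiseuille flow is well known. It is used in \cite{CEW} in the absence of walls, and in \cite{SWX1,SWX2} under slip conditions. Under the no-slip condition the vorticity is not an admissible test function, because its wall values are unknown.

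McLeod's test function produces the identity \eqref{D} below, which is taken from \cite{HM} and \cite[Section 3]{GGKRS}. Similar quotient estimates, with a boundary term of good sign, were developed for Prandtl layers by Guo and Iyer \cite{GI}; see also Gao and Zhang \cite{GZ}. Recovering an unweighted norm from a degenerate one by interpolation, as we do in Lemma \ref{lemA2}, is also a known device \cite{GHM,GM,SWX2}.

Our additional observation is that the boundary term in \eqref{D}, which is discarded in \cite{GGKRS}, controls the wall vorticity on exactly the right scale. The wall values can therefore be removed by a cut-off whose width is the norm of the gradient of the quotient. The imaginary part of McLeod's test then controls the error made by this cut-off. All the identities and estimates we need are proved below.
\end{remark}

Section \ref{sec2} reduces the linearized problem to an ordinary differential equation. Section \ref{sec3} contains the key estimate and the proof of Theorem \ref{thm1}. Theorem \ref{thm2} is proved in Section \ref{sec4}, and Theorem \ref{thm3} and Corollary \ref{cor} in Section \ref{sec5}. Three elementary inequalities are proved in Appendix \ref{app}.

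\section{The stream function and its quotient}\label{sec2}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Hermitian product and the norm of $L^2(-1,1)$, and $\|\cdot\|_\Omega$ for the norm of $L^2(\Omega)$. A prime denotes $d/dy$. For $k\in\mathbb R$ put
\[
\nabla_k\phi=(ik\phi,\phi'),\qquad \Delta_k\phi=\phi''-k^2\phi .
\]

\subsection{Fourier modes}
Expand $\Bv=\sum_{n\in\mathbb Z}\Bv_n(y)e^{inx/L}$, and expand $\BF$ in the same way. Fix $n$, and let
\begin{equation}\label{parameters}
k=\frac nL,\qquad \lambda=\frac34\Phi k,\qquad \Bf=(f_1,f_2)=\BF_n .
\end{equation}
If $\Bv$ solves \eqref{linear}, then $\psi(y)=-\int_{-1}^yv_{1,n}(s)\,ds$ satisfies $\Bv_n=(-\psi',ik\psi)$. The curl of the momentum equation, the wall condition and the flux condition give
\begin{equation}\label{OS}
\left\{\begin{aligned}
&-\Delta_k\omega+i\lambda(w\omega+2\psi)=ikf_2-f_1',\qquad \omega=\Delta_k\psi,\\
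&\psi(\pm1)=\psi'(\pm1)=0 .
\end{aligned}\right.
\end{equation}
This includes the mode $n=0$. With $\Bf^\perp=(-f_2,f_1)$, a smooth solution of \eqref{OS} satisfies
\begin{equation}\label{weak}
\langle\nabla_k\omega,\nabla_k\phi\rangle+i\lambda\langle w\omega+2\psi,\phi\rangle=\langle\Bf^\perp,\nabla_k\phi\rangle\qquad\text{for all }\phi\in H^1_0(-1,1).
\end{equation}

\subsection{The quotient}
Let $\psi\in C^\infty([-1,1])$ satisfy $\psi(\pm1)=\psi'(\pm1)=0$, and define
\[
\sigma=\frac{\psi}{w},\qquad \Bg=\nabla_k\sigma .
\]
Since $w$ has simple zeros at $\pm1$, the function $\sigma$ is smooth on $[-1,1]$ and $\sigma(\pm1)=0$. The product rule gives
\begin{equation}\label{omega}
\omega=w\Delta_k\sigma-4y\sigma'-2\sigma,\qquad\text{and so}\qquad \omega(\pm1)=\mp4\sigma'(\pm1).
\end{equation}
Hence $w\omega+2\psi=(w^2\sigma')'-k^2w^2\sigma$. As $w(\pm1)=0$, it follows that
\begin{equation}\label{Rayleigh}
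\langle w\omega+2\psi,\phi\rangle=-\langle w^2\Bg,\nabla_k\phi\rangle\qquad\text{for all }\phi\in H^1(-1,1),
\end{equation}
whether or not $\phi$ vanishes at the end points.

\begin{lemma}[McLeod's identity]\label{lemD}
Let $b=|\sigma'(1)|^2+|\sigma'(-1)|^2$ and $D=-\re\langle\nabla_k\omega,\Bg\rangle$. Then
\begin{equation}\label{D}
D=2b+\|\sqrt w\,\Bg'\|^2+k^2\|\sqrt w\,\Bg\|^2+2\|\Bg\|^2+2\|\sigma'\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Integrating by parts and using \eqref{omega}, we find
\[
D=4b+\re\langle\omega,\Delta_k\sigma\rangle
=4b+\|\sqrt w\,\Delta_k\sigma\|^2-4\re\langle y\sigma',\Delta_k\sigma\rangle+2\|\Bg\|^2 .
\]
Since $-\re\langle w\sigma'',\sigma\rangle=\|\sqrt w\,\sigma'\|^2+\|\sigma\|^2$, expanding the square gives
\[
\|\sqrt w\,\Delta_k\sigma\|^2=\|\sqrt w\,\Bg'\|^2+k^2\|\sqrt w\,\Bg\|^2+2k^2\|\sigma\|^2 .
\]
Finally,
\[
-4\re\langle y\sigma',\Delta_k\sigma\rangle=-2\inte y\,\big(|\sigma'|^2-k^2|\sigma|^2\big)'\,dy=-2b+2\|\sigma'\|^2-2k^2\|\sigma\|^2 .
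\]
These three formulas give \eqref{D}.
\end{proof}

\section{Uniform estimates for the linearized problem}\label{sec3}

One estimate covers all frequencies and all fluxes.

\begin{pro}\label{key}
Let $k,\lambda\in\mathbb R$ and $\Bf\in C^\infty([-1,1];\mathbb C^2)$. The problem \eqref{OS} has a unique solution $\psi\in C^\infty([-1,1])$, and
\begin{equation}\label{keyest}
\|\nabla_k\omega\|+(1+|\lambda|)^{\frac13}\|\nabla_k\psi\|+(1+|\lambda|)^{\frac23}\|k\psi\|\le C\|\Bf\| .
\end{equation}
\end{pro}

\begin{proof}
Let $\psi$ be a smooth solution, and put
\[
E=\|\Bg\|,\qquad M=\|\nabla_k\omega\| .
\]

\emph{Step 1. Testing with the quotient.} By \eqref{Rayleigh}, the choice $\phi=\sigma$ in \eqref{weak} gives
\begin{equation}\label{test1}
\langle\nabla_k\omega,\Bg\rangle-i\lambda\|w\Bg\|^2=\langle\Bf^\perp,\Bg\rangle .
\end{equation}
The real part and \eqref{D} show that $2E^2\le D\le\|\Bf\|E$. In particular $\psi=0$ if $\Bf=0$. For a linear ordinary differential equation of fourth order with four boundary conditions, uniqueness implies existence. It remains to prove \eqref{keyest}, and we may assume $\|\Bf\|=1$ and $E>0$. The real and imaginary parts of \eqref{test1} then yield
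\begin{equation}\label{step1}
D\le E,\qquad |\lambda|\,\|w\Bg\|^2\le(1+M)E .
\end{equation}
By \eqref{D}, we also have $E\le\frac12$ and $b\le\frac12E$.

\emph{Step 2. The size of $E$.} Let $A=\|\sqrt w\,\Bg\|^2$. By \eqref{D}, both $A$ and $\|\sqrt w\,\Bg'\|^2$ are at most $D$, hence at most $E$. So Lemma \ref{lemA2} gives $2E^2\le5\sqrt{AE}$, and therefore
\[
E^3\le7A .
\]
We bound $A$ in two ways. First, $k^2A\le D\le E$ by \eqref{D}. Second, $A\le E\|w\Bg\|$ by the Cauchy-Schwarz inequality, so that $E^4\le49\|w\Bg\|^2$. Together with \eqref{step1}, these bounds give
\begin{equation}\label{step2}
k^2E^2\le7,\qquad |\lambda|E^3\le49(1+M).
\end{equation}

\emph{Step 3. Testing with the vorticity.} Let $h$ be the continuous function which equals $\omega$ at $y=\pm1$, vanishes on $[-1+E,1-E]$, and is affine on each of the two remaining intervals. By \eqref{omega}, $|\omega(1)|^2+|\omega(-1)|^2=16b\le8E$. Hence
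\[
\|\nabla_kh\|^2=16b\Big(\frac1E+\frac{k^2E}{3}\Big)\le8\Big(1+\frac73\Big)\le36 .
\]
On the support of $h$ we have $w\le2E$. So \eqref{Rayleigh} and \eqref{step2} give
\[
|\lambda\langle w\omega+2\psi,h\rangle|=|\lambda\langle w^2\Bg,\nabla_kh\rangle|\le4|\lambda|E^3\,\|\nabla_kh\|\le1176(1+M).
\]
Now take $\phi=\omega-h\in H^1_0(-1,1)$ in \eqref{weak}. The number
\[
\langle w\omega+2\psi,\omega\rangle=\|\sqrt w\,\omega\|^2-2\|\nabla_k\psi\|^2
\]
is real, so it does not contribute to the real part of \eqref{weak}. What remains is
\begin{align*}
M^2&=\re\Big(\langle\nabla_k\omega,\nabla_kh\rangle+i\lambda\langle w\omega+2\psi,h\rangle+\langle\Bf^\perp,\nabla_k\omega-\nabla_kh\rangle\Big)\\
&\le6M+1176(1+M)+M+6 .
\end{align*}
Thus $M\le1200$.

\emph{Step 4. The lower order terms.} Since $M\le C$ and $E\le\frac12$, \eqref{step2} gives $E\le C(1+|\lambda|)^{-1/3}$. Since $\|w\Bg\|^2\le E^2\le E$, \eqref{step1} then gives
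\[
\|w\Bg\|^2\le C(1+|\lambda|)^{-1}E\le C(1+|\lambda|)^{-\frac43}.
\]
Finally, $\nabla_k\psi=w\Bg-(0,2y\sigma)$ and $\|\sigma\|\le\|\sigma'\|$ by Lemma \ref{lemA1}. Hence $\|k\psi\|\le\|w\Bg\|$ and $\|\nabla_k\psi\|\le3E$, and \eqref{keyest} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose first that $\BF$ is a trigonometric polynomial in $x$ with coefficients smooth in $y$. Let $\psi_n$ be given by Proposition \ref{key} with the data \eqref{parameters}, and set
\[
\Bv=\sum_n(-\psi_n',ik\psi_n)e^{ikx},\qquad\text{so that}\qquad \Delta\Bv=\sum_n(-\omega_n',ik\omega_n)e^{ikx}.
\]
This field is real, since $\psi_{-n}=\overline{\psi_n}$ by uniqueness. It is divergence free, vanishes on the walls and has zero flux. By \eqref{OS}, the field $\BF+\Delta\Bv-\BU\cdot\nabla\Bv-\Bv\cdot\nabla\BU$ is curl free, and so it is a gradient on $\mathbb R\times(-1,1)$. Thus $\Bv$ solves \eqref{linear}.

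Parseval's identity and \eqref{keyest} give $\|\Delta\Bv\|_\Omega\le C\|\BF\|_\Omega$, which implies \eqref{H2} by Lemma \ref{lemA1}. They also give \eqref{gain}, because $1+|\lambda|\ge\frac34K$ for $n\ne0$, and $v_2$ has no zero mode. Existence and both estimates extend to all $\BF\in L^2(\Omega)$ by density.

If $\Bv\in H^2(\Omega)$ solves \eqref{linear} with $\BF=0$, then each $\psi_n$ solves the homogeneous equation \eqref{OS} in the sense of distributions. Hence it is smooth on $[-1,1]$, and it vanishes by Proposition \ref{key}.
\end{proof}

\section{Existence for the nonlinear problem}\label{sec4}

Let $X$ be the space of divergence free fields in $H^2(\Omega)$ which vanish on the walls and have zero flux. Let $\T:L^2(\Omega)\to X$ be the solution operator of \eqref{linear}. For $\Bv\in X$ define
\[
[\Bv]=\sup_x\|\partial_y\Bv(x,\cdot)\| .
\]

\begin{lemma}\label{lembil}
For $\Ba,\Bb\in X$,
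\begin{equation}\label{bil}
\|\Ba\cdot\nabla\Bb\|_\Omega\le[\Ba]\,\|\nabla b_2\|_\Omega+[\Bb]\,\|\nabla a_2\|_\Omega .
\end{equation}
If $\BG\in L^2(\Omega)$ and $\Bv=\T\BG$, then
\begin{equation}\label{three}
\|\nabla v_2\|_\Omega\le CK^{-\frac13}\|\BG\|_\Omega,\qquad
[\Q\Bv]\le CK^{-\frac1{12}}\|\BG\|_\Omega,\qquad
[\Bv_0]\le Cm^{-1}\|\BG_0\|_\Omega .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lemA1}, $|a_j(x,y)|\le\|\partial_ya_j(x,\cdot)\|$ for $j=1,2$. Hence
\[
\|a_1\partial_x\Bb\|_\Omega\le[\Ba]\,\|\partial_x\Bb\|_\Omega,\qquad
\|a_2\partial_y\Bb\|_\Omega\le[\Bb]\,\|\partial_ya_2\|_\Omega .
\]
Since $\partial_x\Bb=(-\partial_yb_2,\partial_xb_2)$, this proves \eqref{bil}.

Next, Lemma \ref{lemA1} and Theorem \ref{thm1} give
\begin{gather*}
\|\nabla v_2\|_\Omega^2\le\|v_2\|_\Omega\|\Delta v_2\|_\Omega\le CK^{-\frac23}\|\BG\|_\Omega^2,\\
\|\nabla\Q\Bv\|_\Omega^2\le\|\Q\Bv\|_\Omega\|\Delta\Q\Bv\|_\Omega\le CK^{-\frac13}\|\BG\|_\Omega^2 .
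\end{gather*}
By Lemma \ref{lemA3}, $[\Q\Bv]^2\le2\|\partial_y\Q\Bv\|_\Omega\|\partial_x\partial_y\Bv\|_\Omega\le CK^{-1/6}\|\BG\|_\Omega^2$. Finally, $\Bv_0=\T\BG_0$ does not depend on $x$, so $[\Bv_0]=(2\pi L)^{-1/2}\|\partial_y\Bv_0\|_\Omega\le Cm^{-1}\|\BG_0\|_\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
A field $\Bu=\BU+\Bv\in H^2(\Omega)$ solves \eqref{NS}-\eqref{BC} if and only if $\Bv=\T\BG$, where $\BG=\BF-\Bv\cdot\nabla\Bv$ is a fixed point of
\[
\mathcal N(\BG)=\BF-\T\BG\cdot\nabla\T\BG .
\]
By \eqref{three}, $[\T\BG]\le Cm^{-1}\|\BG\|_\Omega$. So Lemma \ref{lembil} provides an absolute constant $C_*$ such that
\[
\|\T\BG\cdot\nabla\T\BH\|_\Omega\le\frac1{4r}\|\BG\|_\Omega\|\BH\|_\Omega,\qquad\text{where } r=\frac{mK^{\frac13}}{4C_*}.
\]
Take $c_0=1/(8C_*)$, so that $\|\BF\|_\Omega\le r/2$. Then $\mathcal N$ maps the ball $\{\|\BG\|_\Omega\le r\}$ into itself with Lipschitz constant at most $\frac12$. It therefore has exactly one fixed point in this ball. The fixed point satisfies $\|\BG\|_\Omega\le\|\BF\|_\Omega+\frac14\|\BG\|_\Omega$, and \eqref{nonlinearest} follows from Theorem \ref{thm1}.
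\end{proof}

\section{Uniqueness for the nonlinear problem}\label{sec5}

As in \cite[Section 5]{SWX2}, we use that the mean of the nonlinear term involves only the nonzero modes.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\Bu=\BU+\Bv$ be a solution satisfying \eqref{class}, and let $\BG=\BF-\Bv\cdot\nabla\Bv$. Then $\BG$ is a fixed point of $\mathcal N$, so it suffices to show that $\|\BG\|_\Omega\le r$. Assume $c_1\le1$, and put $\varepsilon=m^{-1}\|\nabla v_2\|_\Omega\le c_1K^{1/24}$.

The field $\Bv_0$ is horizontal and independent of $x$, so $\Bv_0\cdot\nabla\Bv_0=0$. Hence $\Bv\cdot\nabla\Bv$ and $\Q\Bv\cdot\nabla\Q\Bv$ have the same mean in $x$. Applying \eqref{bil} first to $\Q\Bv$, whose second component is $v_2$, and then to $\Bv$, we get
\[
\|\BG_0\|_\Omega\le\|\BF\|_\Omega+2m\varepsilon[\Q\Bv],\qquad
\|\BG\|_\Omega\le\|\BF\|_\Omega+2m\varepsilon\big([\Bv_0]+[\Q\Bv]\big).
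\]
Combining these with \eqref{three} and $m\le1$ gives
\[
\|\BG\|_\Omega\le C(1+\varepsilon)\|\BF\|_\Omega+C(\varepsilon+\varepsilon^2)K^{-\frac1{12}}\|\BG\|_\Omega .
\]
Since $(\varepsilon+\varepsilon^2)K^{-1/12}\le2c_1$, the last term can be absorbed when $c_1$ is small. Then
\[
\|\BG\|_\Omega\le CK^{\frac1{24}}\|\BF\|_\Omega\le Cc_1mK^{\frac7{24}}\le r,
\]
after decreasing $c_1$ once more.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\tilde C\ge1$. Then $\Phi\ge\tilde C\ge1$, and (1) is immediate from \eqref{H2}. Moreover $L\le\Phi^{1/63}$, so that
\[
K^{\frac1{24}}\ge\Phi^{\frac{31}{756}}\ge\Phi^{\frac1{25}} .
\]
In (2) we have $\|\BF\|_\Omega\le m\Phi^{1/32}$. If $\tilde C$ is large, this is at most $c_1mK^{1/24}$, so Theorems \ref{thm2} and \ref{thm3} both apply. The solution of Theorem \ref{thm2} satisfies \eqref{old}, and for large $\tilde C$,
\[
\|u_2\|_\Omega\le Cm\Phi^{\frac1{32}-\frac{16}{25}}\le m\Phi^{-\frac5{12}} .
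\]
Conversely, any solution for which \eqref{old} holds has $\|\nabla u_2\|_\Omega\le Cm\Phi^{1/32}$. This implies \eqref{class} for large $\tilde C$, and uniqueness follows. The hypothesis of (3) implies \eqref{class} as well, because $\frac1{90}<\frac1{25}$.
\end{proof}

\appendix

\section{Three elementary inequalities}\label{app}

\begin{lemma}\label{lemA1}
If $f\in H^1_0(-1,1)$, then $\sup|f|\le\|f'\|$ and $\|f\|\le\|f'\|$. If $v\in H^2(\Omega)$ vanishes on the walls, then
\[
\|\nabla v\|_\Omega^2\le\|v\|_\Omega\|\Delta v\|_\Omega,\qquad \|v\|_{H^2(\Omega)}\le2\|\Delta v\|_\Omega .
\]
\end{lemma}

\begin{proof}
The first two bounds follow from $2|f(y)|\le\inte|f'|\,dy\le\sqrt2\|f'\|$, and the third from integration by parts. Together they give $\|v\|_\Omega\le\|\nabla v\|_\Omega\le\|\Delta v\|_\Omega$. Each Fourier mode of $v$ satisfies $\|\Delta_kv_n\|^2=\|v_n''\|^2+2k^2\|v_n'\|^2+k^4\|v_n\|^2$, so $\|\nabla^2v\|_\Omega=\|\Delta v\|_\Omega$.
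\end{proof}

\begin{lemma}\label{lemA2}
If $\Bg\in C^1([-1,1];\mathbb C^2)$, then
\[
2\|\Bg\|^2\le3\|\sqrt w\,\Bg\|^2+2\|\sqrt w\,\Bg\|\,\|\sqrt w\,\Bg'\| .
\]
\end{lemma}

\begin{proof}
Multiply the identity $2=3w-(yw)'$ by $|\Bg|^2$ and integrate by parts. This gives $2\|\Bg\|^2=3\|\sqrt w\,\Bg\|^2+2\re\langle yw\Bg',\Bg\rangle$. Now apply the Cauchy-Schwarz inequality.
\end{proof}

\begin{lemma}\label{lemA3}
If $\Bf\in H^1(\Omega;\mathbb R^2)$ has zero mean in $x$, then $\sup_x\|\Bf(x,\cdot)\|^2\le2\|\Bf\|_\Omega\|\partial_x\Bf\|_\Omega$.
\end{lemma}

\begin{proof}
For almost every $y$, each component $f_j(\cdot,y)$ has a zero. Hence
\[
f_j(x,y)^2\le2\int_{\mathbb T_{2L\pi}}|f_j\,\partial_xf_j|(s,y)\,ds .
\]
Sum over $j$, integrate in $y$ and apply the Cauchy-Schwarz inequality.
\end{proof}

\end{document}
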